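\documentclass{amsart}
\usepackage{amssymb}
\title[Flatness in the parabolic Bernoulli problem]{Flat free boundaries in the parabolic Bernoulli problem: a proof by comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35R35, Secondary 35K55}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{abstract}
We study domain variation solutions of
\[
\Delta u-\partial_t u=0 \text{ in } \{u>0\},\qquad |\nabla u|=1 \text{ on } \partial\{u>0\}.
\]
J. Andersson and G.S. Weiss proved that a free boundary which is flat on one side is a graph with H\"older continuous space normal. We give a short, self-contained proof of their theorem. An elementary non-degeneracy lemma leads to a comparison principle, and flatness is then improved by one comparison with a reflected caloric function. We need no structure theory of the free boundary, no Harnack inequality and no inhomogeneous blow-up.
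\end{abstract}

\maketitle

\section{Introduction}

The free boundary problem
\begin{equation}\label{fbp}
\Delta u-\partial_t u=0 \text{ in } \{u>0\},\qquad |\nabla u|=1 \text{ on } \partial\{u>0\}
\end{equation}
describes premixed flames in the limit of high activation energy \cite{BL}. Its solutions are usually constructed as limits, for $\eps\to0$, of solutions of
\begin{equation}\label{sing}
\Delta u_\eps-\partial_t u_\eps=\eps^{-1}\beta(u_\eps/\eps),
\end{equation}
where $\beta\ge0$ is supported in $[0,1]$ and has integral $1/2$.

We begin with the results that bear on this paper. In the stationary case, H.W. Alt and L.A. Caffarelli \cite{AC} proved that flat free boundaries of non-degenerate weak solutions are regular. D. De Silva \cite{DS} found a simpler approach for viscosity solutions: a partial Harnack inequality gives compactness, and the limit solves a Neumann problem. Her method has been adapted to other parabolic problems, for instance in \cite{DFS,KSC}.

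The convergence of \eqref{sing} was studied by L.A. Caffarelli and J.L. V\'azquez \cite{CV} and by L.A. Caffarelli, C. Lederman and N. Wolanski \cite{CLW}. G.S. Weiss \cite{W} showed that every limit is a solution in the sense of domain variations. Such a solution is a pair $(u,\chi)$, where $\chi$ is a characteristic function which may be larger than that of $\{u>0\}$, and $u$ may be degenerate at free boundary points.

For this class J. Andersson and G.S. Weiss proved the following \cite[Theorem 8.4]{AW}. Suppose that $(0,\rho^2)\in\partial\{u>0\}$, that $|\nabla u|\le 1+\tau$ in $Q_\rho$, and that
\[
\chi=0\quad\text{in } Q_\rho\cap\{x_n\le-\sigma\rho\},
\]
where $\sigma\le\sigma_0$ and $\tau\le\sigma_0\sigma^2$. Then $\partial\{u>0\}\cap Q_{\rho/4}$ is a graph with H\"older continuous space normal. (Our $x_n$-axis is the reverse of theirs.) Their proof follows the scheme of \cite{AC}, with a new argument based on scaling discrepancies. It draws on the monotonicity formula, the classification of densities and the representation of the measure $\Delta u-\partial_tu$ in \cite{W}. We know of no other proof for this class.

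Our Theorem \ref{main} contains this result. Its proof uses only the definition of solution and textbook facts about the heat equation, and it rests on two observations.

First, where $u$ is small, a backward average of the energy $|\nabla u|^2+\chi$ is almost monotone in the radius; where this average is small, $u$ decays. Together these facts give a non-degeneracy property of the support of $\chi$ (Lemma \ref{nondeg}). A comparison principle follows (Corollary \ref{comp}).

Second, improvement of flatness needs no compactness. We solve the heat equation with the evenly reflected boundary values of $(u-x_n)/\eps$ and use the solution as a barrier on both sides (Proposition \ref{improve}). The barrier fails only where the flat strip meets the parabolic boundary. That set has small caloric measure, so a small caloric corrector repairs the failure. This removes the partial Harnack inequality and the passage to the limit from De Silva's scheme. It also removes the need to improve $\tau$ during the iteration.

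Several ingredients are borrowed. The passage from one-sided to two-sided flatness is an idea of \cite{AC,AW}; we carry it out with a barrier of Krylov--Safonov type \cite{KS}. The two-sided flatness class and the tilting of barriers come from \cite{DS}. Comparison with a solution of the limit equation is an old device, see \cite[Chapter 7]{CC}, where it is preceded by a H\"older estimate. Lemma \ref{nondeg} takes the place of the zero density case of \cite[Proposition 10.1]{W} and resembles Brakke's clearing out lemma \cite{B}. Lemma \ref{linear} is a version of Caffarelli's lemma on linear behavior at the boundary, see \cite{CS,CLW}. Viscosity conditions have been derived by blow-up in \cite{CLW} and, for stationary domain variation solutions, in \cite{KW}. Touching $u$ on a closed set containing $\{u>0\}$ is the notion of relaxed subsolution used in \cite{AFS}, which refers for it to work of W.M. Feldman and I.C. Kim.

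\section{Notation}

We write $X=(x,t)$ and $Y=(y,s)$ for points of $\R^n\times\R$, and $x=(x',x_n)$. The operators $\nabla$, $D$, $\dv$ and $\Delta$ act in the space variables. We set $x_n^\pm=\max(\pm x_n,0)$ and
\begin{gather*}
d(X,Y)=\max(|x-y|,|t-s|^{1/2}),\\
Q_r(X)=B_r(x)\times(t-r^2,t+r^2),\qquad Q_r^-(X)=B_r(x)\times(t-r^2,t].
\end{gather*}
The center is omitted when it is the origin. The parabolic boundary of a cylinder $Q$ is $\partial_pQ$, and $|A|$ is the Lebesgue measure of $A$. The rescalings of $(u,\chi)$ at $X$ are
\[
u_{X,r}(y,s)=\frac{u(x+ry,t+r^2s)}{r},\qquad \chi_{X,r}(y,s)=\chi(x+ry,t+r^2s),
\]
abbreviated to $u_r$ and $\chi_r$ when $X=0$. Unless stated otherwise, $C$ depends only on $n$.

\section{Notion of solution and preliminaries}

We keep only those properties of domain variation solutions that we use.

\begin{definition}\label{sol}
Let $\Omega\subset\R^{n+1}$ be open. We say that $(u,\chi)$ is a \emph{solution} in $\Omega$ if the following holds, with $E:=|\nabla u|^2+\chi$.
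\begin{enumerate}
\item The function $u$ is non-negative, and caloric in $\{u>0\}$. The function $\chi$ is measurable, takes values in $\{0,1\}$, and equals $1$ a.e. in $\{u>0\}$.
\item Each point has a neighborhood in which, for some $L<\infty$,
\[
|u(X)-u(Y)|\le L\,d(X,Y)\quad\text{and}\quad\int_{Q_r(X)}|\partial_tu|^2\le L^2r^n .
\]
\item For every $\xi\in C_0^{0,1}(\Omega;\R^n)$,
\begin{equation}\label{dv}
\int E\dv\xi=2\int\big(\nabla u\,D\xi\,\nabla u+\partial_tu\,\nabla u\cdot\xi\big).
\end{equation}
\item We have $\partial_tE\le2\dv(\partial_tu\nabla u)$, that is,
\begin{equation}\label{en}
\int E\,\partial_t\zeta\ge2\int\partial_tu\,\nabla u\cdot\nabla\zeta\qquad\text{for } 0\le\zeta\in C^{0,1}_0(\Omega).
\end{equation}
\item For each $\kappa>0$ there is $\delta>0$ such that, whenever $Q_r(X)\subset\Omega$, $|\nu|=1$ and $\big|u_{X,r}(y,s)-a|y\cdot\nu|\big|<\delta$ in $Q_1$, we have $a<1+\kappa$.
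\end{enumerate}
\end{definition}

The solutions of \cite[Definition 3.2]{AW}, which include all limits of \eqref{sing}, have these properties. Our (1) and (2) come from items 1) and 4) there; for the heat equation in $\{u>0\}$ see also Remark \ref{caloric}. Our (3) is item 3). Item 7c) is the inequality in (4) mollified in space, and (4) follows when the mollification parameter tends to $0$. Our (5) is item 6), which is written in coordinates with $\nu=e_n$; as in \cite{AW}, the choice of coordinates is free. The class of solutions is invariant under translations, rotations in space and the rescalings above.

Let $K$ be the support of $\chi$ in $\Omega$, that is, the complement of the largest open set in which $\chi=0$ a.e. Then
\[
\{u>0\}\subset K\qquad\text{and}\qquad\Omega\cap\partial\{u>0\}\subset\Gamma:=K\cap\{u=0\}.
\]
By (1), $u$ is subcaloric in $\Omega$. The energy estimate and the local maximum principle for non-negative subcaloric functions (see \cite{L}) therefore give, for $Q_{2r}^-(X)\Subset\Omega$,
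\begin{equation}\label{sub}
\int_{Q_r^-(X)}|\nabla u|^2\le Cr^n\sup_{Q_{2r}^-(X)}u^2,\qquad
\sup_{Q_{r/2}^-(X)}u\le Cr^{-n-2}\int_{Q_r^-(X)}u .
\end{equation}

\section{Non-degeneracy on the support of $\chi$}

At a point of $K$ the function $u$ may be degenerate, but $u$ and $\chi$ cannot both be small in the past of that point.

\begin{lemma}\label{nondeg}
Let $(u,\chi)$ be a solution in $\Omega$. For each point of $\Omega$ there are an open neighborhood $U$ and constants $c,r_0>0$ such that
\[
\sup_{Q_2^-}u_{X,r}+\int_{Q_1^-}\chi_{X,r}\ge c\qquad\text{for all } X\in K\cap U \text{ and } 0<r<r_0 .
\]
\end{lemma}

\begin{proof}
Choose $U$ and $r_0$ so that all cylinders $Q_{4r_0}(X)$ with $X\in U$ lie in one neighborhood as in Definition \ref{sol}(2). Fix $\Phi\in C_0^\infty(Q_1)$ with $0\le\Phi\le1$ and $\Phi=1$ in $Q_{1/2}$. For $X\in U$ and $r<r_0$ let
\[
A(r)=\int_{Q_1^-}\big(|\nabla u_{X,r}|^2+\chi_{X,r}\big)\Phi,\qquad m(r)=\sup_{Q_2^-}u_{X,r}.
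\]

\noindent\textbf{Step 1 ($A$ is almost monotone).}
Translate $X$ to the origin. Then $A(r)=\int_{\{t<0\}}E\,\Phi^r$, where $\Phi^r=r^{-n-2}\Phi(x/r,t/r^2)$, and
\[
r\,\partial_r\Phi^r=-\dv(x\Phi^r)-2\,\partial_t(t\Phi^r).
\]
Let $\xi=x\Phi^r$ and $\zeta=-t\Phi^r$ for $t<0$, and extend both by $0$. Then $\zeta$ is admissible in \eqref{en}. Since \eqref{dv} contains no time derivative of $\xi$, approximation shows that $\xi$ is admissible there. Hence
\begin{align*}
rA'(r)&=-\int E\dv\xi+2\int E\,\partial_t\zeta\\
&\ge-Cr^{-n-2}\int_{Q_r^-}\big(|\nabla u|^2+r|\partial_tu||\nabla u|\big)\ge-C\big(m(r)^2+Lm(r)\big).
\end{align*}
The last step uses \eqref{sub}, the Cauchy--Schwarz inequality and Definition \ref{sol}(2). As $m\le8m(r)$ on $[r/8,r]$, there is $C_1=C_1(n,L)\ge1$ such that
\begin{equation}\label{A}
A(r/8)\le A(r)+C_1m(r)\qquad\text{if } m(r)\le1 .
\end{equation}

\noindent\textbf{Step 2 ($m$ decays).}
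Since $u=u\chi$ a.e., the second estimate in \eqref{sub} gives
\begin{equation}\label{m}
m(r/8)=\frac8r\sup_{Q_{r/4}^-}u\le Cr^{-n-3}\int_{Q_{r/2}^-}u\chi\le C_2A(r)\,m(r).
\end{equation}

\noindent\textbf{Step 3 (Iteration).}
Let $W=A+2C_1m$ and $c_1=\min\big(1,\,1/(2C_2),\,|Q_{1/2}^-|/2\big)$. If $W(r)<c_1$, then $m(r/8)\le m(r)/2$ by \eqref{m}, so $W(r/8)\le W(r)$ by \eqref{A}. By induction $A(8^{-j}r)<c_1$ for all $j\ge0$. The mean value of $\chi$ over each cylinder $Q^-_{8^{-j}r/2}(X)$ is therefore at most $1/2$.

For fixed $r$, the quantity $W(r)$ is continuous in $X$. So the set of $X\in U$ with $W(r)<c_1$ is open, and by Lebesgue's differentiation theorem $\chi=0$ a.e. in it. Thus $W(r)\ge c_1$ for $X\in K\cap U$. The lemma follows, because $W(r)\le\int_{Q_1^-}\chi_{X,r}+Cm(r)^2+2C_1m(r)$ by \eqref{sub}.
\end{proof}

\section{Touching the free boundary, and comparison}

In this section we show that the condition $|\nabla u|=1$ can be tested with smooth functions. We begin with a classical fact about the half-space $H=\{x_n>0,\ t<0\}$.

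\begin{lemma}\label{linear}
Let $w\ge0$ be Lipschitz with respect to $d$ in $\overline H$ and supercaloric in $H$, with $w(0)=0$. Then there is $\gamma\ge0$ such that $w_r\to\gamma x_n$ locally uniformly in $\overline H$ as $r\to0$.
\end{lemma}

\begin{proof}
The numbers $\gamma(r)=\inf_{H\cap Q_r}w/x_n$ are bounded by the Lipschitz constant, and they increase to a limit $\gamma$ as $r\downarrow0$. Let $w_0$ be the limit of a sequence $w_{r_k}$ with $r_k\to0$. Then $w_0\ge\gamma x_n$.

Suppose that equality fails. Then there are $c,R>0$ and a ball $B\Subset H\cap Q_R$ such that, for large $k$, the function $z_k=w_{r_k}-\gamma(Rr_k)x_n$ is at least $c$ in $B$. It is also non-negative and supercaloric in $H\cap Q_R$. Let $t_1$ be the time of the center of $B$. In $H\cap Q_R\cap\{t>t_1\}$, compare $z_k$ with a fixed caloric function which has zero lateral values and non-trivial initial values between $0$ and $c$, supported in $B$. Hopf's lemma gives $z_k\ge c'x_n$ in $H\cap Q_\delta$, with $c',\delta>0$ independent of $k$. So $\gamma(\delta r_k)\ge\gamma(Rr_k)+c'$, which is impossible because both $\gamma(\delta r_k)$ and $\gamma(Rr_k)$ tend to $\gamma$.
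\end{proof}

\begin{proposition}\label{touch}
Let $(u,\chi)$ be a solution in $\Omega\supset Q_r^-(X_0)$, and let $\varphi\in C^1(Q_r^-(X_0))$ satisfy $\varphi(X_0)=u(X_0)=0$. Set $p=|\nabla\varphi(X_0)|$.
\begin{enumerate}
\item[(i)] If $X_0\in K$ and $u\le\varphi$ on $K\cap Q_r^-(X_0)$, then $p=0$ or $p\ge1$.
\item[(ii)] If $u\ge\varphi$ in $Q_r^-(X_0)$, then $p\le1$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $X_0=0$ and $\nabla\varphi(0)=pe_n$. Suppose, for a contradiction, that $0<p<1$ in case (i), or that $p>1$ in case (ii).

By a blow-up limit we mean a locally uniform limit in $\{t\le0\}$ of a sequence $u_{r_k}$ with $r_k\to0$. Blow-up limits exist by Definition \ref{sol}(2). They are $L$-Lipschitz with respect to $d$, non-negative, subcaloric, and caloric where positive. By a diagonal argument, a blow-up limit of a blow-up limit is again a blow-up limit of $u$.

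\smallskip\noindent\textbf{Step 1 (A piecewise linear limit).}
We claim that some blow-up limit has the form
\[
v=ax_n^++bx_n^-,\qquad a,b\ge0,
\]
with $a\le p$ and $b=0$ in case (i), and with $a\ge p$ in case (ii).

Start with any blow-up limit $v$. In case (i) we have $v\le px_n^+$, and we apply Lemma \ref{linear} to $px_n-v$. In case (ii) we have $v\ge px_n$, so $v$ is caloric in $H$. By Lemma \ref{linear} we may replace $v$ by a blow-up limit that equals $ax_n$ in $\overline H$, with $a\ge p$. Then $v\le L|x_n|$, and the claim follows from Lemma \ref{linear} applied to $L|x_n|-v$ in the opposite half-space.

\smallskip\noindent\textbf{Step 2 (Balance across the hyperplane).}
Let $u_{r_k}\to v$. Passing to a subsequence, $\chi_{r_k}$ converges weakly-$*$ to a function $\chi_0$ with $0\le\chi_0\le1$, and $\chi_0=1$ in $\{v>0\}$. The gradients $\nabla u_{r_k}$ are bounded and converge to $\nabla v$ in $L^2_{\rm loc}$: in $\{v>0\}$ by interior estimates, and in the interior of $\{v=0\}$ by \eqref{sub}. The functions $\partial_tu_{r_k}$ are bounded in $L^2_{\rm loc}$, so they converge weakly to $\partial_tv=0$. Passing to the limit in \eqref{dv} with $\xi=\zeta e_n$, we get $\int(\chi_0-(\partial_nv)^2)\,\partial_n\zeta=0$ for all $\zeta\in C_0^\infty(\{t<0\})$. Thus
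\begin{equation}\label{balance}
\chi_0-(\partial_nv)^2\quad\text{does not depend on } x_n .
\end{equation}

\noindent\textbf{Step 3 (Conclusion).}
In case (i), $\varphi\ge0$ on $K\cap Q_r^-$ and $p>0$, so $\chi_0=0$ in $\{x_n<0\}$. By \eqref{balance}, $\chi_0=a^2<1$ in $\{x_n>0\}$, which forces $a=0$. So $v=0$ and $\chi_0=0$, contradicting Lemma \ref{nondeg}.

In case (ii), \eqref{balance} gives $\chi_0-b^2=1-a^2<0$ in $\{x_n<0\}$. Hence $b>0$, so $\chi_0=1$ there and $b=a$. Thus $v=a|x_n|$ with $a>1$. This contradicts Definition \ref{sol}(5) in the cylinders $Q_{r_k}(0,-r_k^2)$.
\end{proof}

\begin{corollary}[Comparison]\label{comp}
Let $(u,\chi)$ be a solution in $\Omega$, let $Q=B_R\times(t_1,t_2]\Subset\Omega$, and let $\varphi\in C(\overline Q)\cap C^2(Q)$.
\begin{enumerate}
\item[(i)] Suppose that $\varphi$ is supercaloric, that $u\le\varphi$ on $K\cap\partial_pQ$, and that $0<|\nabla\varphi|<1$ on $K\cap Q\cap\{\varphi<0\}$. Then $u\le\varphi$ on $K\cap Q$.
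\item[(ii)] Suppose that $\varphi$ is subcaloric, that $u\ge\varphi$ on $\partial_pQ$, and that $|\nabla\varphi|>1$ on $\{u=0\}\cap Q\cap\{\varphi>0\}$. Then $u\ge\varphi$ in $Q$.
\end{enumerate}
\end{corollary}

\begin{proof}
If (i) fails, then for small $\lambda>0$ the function $u-\varphi-\lambda(t-t_1)$ has a positive maximum $M$ over $K\cap\overline Q$, attained at some $X_0\in Q$. The strictly supercaloric function $\varphi+\lambda(t-t_1)+M$ touches $u$ from above on $K\cap Q$ at $X_0$. Since $u$ is caloric in the open set $\{u>0\}\subset K$, we must have $u(X_0)=0$. Then $\varphi(X_0)<0$, and Proposition \ref{touch}(i) is contradicted. For (ii), maximize $\varphi-u-\lambda(t-t_1)$ over $\overline Q$ and use Proposition \ref{touch}(ii) in the same way.
\end{proof}

The constants of Definition \ref{sol} do not appear in Corollary \ref{comp}. For this reason none of the constants below depends on the solution.

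\section{Flatness classes: one side controls the other}

\begin{definition}\label{flat}
Let $(u,\chi)$ be a solution in $\Omega$.

(a) Let $B_\rho\times(-\rho^2,\rho^2]\subset\Omega$. We write $u\in F(\sigma,1,\tau)$ in $Q_\rho$ if
\[
(0,\rho^2)\in\partial\{u>0\},\qquad u=\chi=0\text{ in }Q_\rho\cap\{x_n\le-\sigma\rho\},\qquad|\nabla u|\le1+\tau\text{ in }Q_\rho .
\]
This is the class of \cite[Definition 4.1]{AW} in direction $-e_n$. Other centers and directions are obtained by translation and rotation.

(b) Let $Q=Q_r^-(X_0)\Subset\Omega$ and $|\nu|=1$. We say that $u$ is \emph{$\eps$-flat in $Q$ in direction $\nu$} if
\[
u\ge(x-x_0)\cdot\nu-\eps r\ \text{ in }\overline Q,\qquad u\le(x-x_0)\cdot\nu+\eps r\ \text{ on }K\cap\overline Q .
\]
\end{definition}

\begin{remark}\label{caloric}
The heat equation in $\{u>0\}$ is used throughout \cite{AW}, although the definition there lists only $u\in C^2(\{u>0\})$. In situation (a) it is automatic. Indeed, \eqref{dv} gives $q\nabla u=0$ in $\{u>0\}$, where $q=\Delta u-\partial_tu$. Fix $t$. On a component of $\{x\in B_\rho:u>0,\ q\ne0\}$ both $u$ and $q=-\partial_tu$ are constant, so the component is relatively closed and equals $B_\rho$. Hence $q(\cdot,t)=0$ whenever $u(\cdot,t)$ has a zero in $B_\rho$. This is the case for $|t|\le\rho^2$. It is also the case for slightly larger $t$: if $0\le\psi\in C_0^\infty(B_\rho\cap\{x_n<-\sigma\rho\})$ has integral $1$, then $\int E\psi\,dx$ vanishes before time $\rho^2$, and by \eqref{en} it stays below $1$ for a short time afterwards.
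\end{remark}

The next proposition is a qualitative form of \cite[Theorem 5.2]{AW}. We need it at the first scale only.

\begin{proposition}\label{twosided}
For each $\eps\in(0,1)$ there is $\sigma=\sigma(n,\eps)>0$ such that $u\in F(\sigma,1,\sigma)$ in $Q_1$ implies
\begin{equation}\label{start}
u\ge x_n-\eps\ \text{ in }Q_{1/3},\qquad u\le x_n+\eps\ \text{ on }K\cap Q_{1/3}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\sigma<\eps/8$. We have $x_n\ge-\sigma$ on $K\cap(B_1\times(-1,1])$; at time $1$ this follows from Lemma \ref{nondeg}. Integrating the gradient bound in the direction $e_n$ gives
\begin{equation}\label{upper}
u\le(1+\sigma)(x_n+\sigma)\le x_n+2\sigma\quad\text{on } K\cap\big(\overline B_{7/8}\times(-1,1]\big).
\end{equation}
This proves the second inequality in \eqref{start}.

Suppose that $u(y,s)<y_n-\eps$ for some $(y,s)\in Q_{1/3}$. Then $\eps<y_n<1/3$, and by the gradient bound
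\begin{equation}\label{gap}
u(x,s)\le x_n-\eps/2\quad\text{for } |x-y|\le\eps/6 .
\end{equation}
We use this gap to push $K$ away from the point $(0,1)$. In $Q=B_{7/8}\times(s,1]$ define
\[
T=t-s+\frac{\eps^2}{9},\qquad z=1-\frac{4|x-y|^2}{T},\qquad\psi=T^{-N}\max(z,0)^3 .
\]
Where $z>0$,
\[
\partial_t\psi-\Delta\psi=T^{-N-1}z\,\big[-Nz^2+3z(1-z)+24nz-96(1-z)\big].
\]
The bracket is at most $-Nz^2+(24n+99)z-96$, so $\psi$ is subcaloric for a suitable $N=N(n)$. At time $s$, $\psi$ is supported in $\overline B_{\eps/6}(y)$. At time $1$ we have $8/9<T<91/81$. It follows that $\psi$ vanishes on the lateral boundary of $Q$, and that $z(0,1)\ge1/2$ and $\psi(0,1)\ge2^{-N-3}$.

Choose $\kappa=\kappa(n,\eps)>0$ so that $\kappa\psi\le\eps/2$ and $\kappa|\nabla\psi|\le\eps/2$ in $\overline Q$, and set
\[
\varphi=x_n+2\sigma-\kappa\psi .
\]
This function is supercaloric, and $u\le\varphi$ on $K\cap\partial_pQ$ by \eqref{upper} and \eqref{gap}. At a point of $K\cap Q$ with $\varphi<0$ we have $\psi>0$ and $x_n<\eps/2$. There $\nabla\psi$ is a positive multiple of $y-x$, while $y_n-x_n>\eps/2$ and $|y-x|<1$. So $\partial_n\psi\ge\frac\eps2|\nabla\psi|>0$, and
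\[
0<|\nabla\varphi|^2\le1-\kappa|\nabla\psi|\big(\eps-\kappa|\nabla\psi|\big)<1 .
\]
Corollary \ref{comp}(i) applies. Since $(0,1)\in K$, we obtain
\[
0\le\varphi(0,1)\le2\sigma-2^{-N-3}\kappa ,
\]
which is false for $\sigma<2^{-N-4}\kappa$.
\end{proof}

\section{Improvement of flatness and regularity}

\begin{proposition}\label{improve}
Let $\alpha\in(0,1)$. There are $\theta\in(0,1/2)$ and $\eps_0>0$, depending only on $n$ and $\alpha$, with the following property. If $X_0\in\Gamma$, $0<\eps\le\eps_0$ and $u$ is $\eps$-flat in $Q_r^-(X_0)$ in direction $\nu$, then $u$ is $\theta^\alpha\eps$-flat in $Q_{\theta r}^-(X_0)$ in a direction $\bar\nu$ with $|\bar\nu-\nu|\le C\eps$.
\end{proposition}

\begin{proof}
We may assume that $X_0=0$, $r=1$ and $\nu=e_n$. Write $Q=Q_1^-$. In $\overline Q$, flatness implies
\begin{equation}\label{strip}
K\subset\{x_n\ge-\eps\},\qquad\{u=0\}\subset\{x_n\le\eps\},\qquad|u-x_n|\le\eps\ \text{ for }x_n\ge0 .
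\end{equation}
Let $\eta\in(0,1)$ be a constant to be chosen at the end.

\smallskip\noindent\textbf{Step 1 (Two caloric functions).}
Let $h\in C(\overline Q)$ be caloric in $Q$ with
\[
h(x,t)=\frac{u(x',|x_n|,t)-|x_n|}{\eps}\quad\text{on }\partial_pQ .
\]
Then $h$ is even in $x_n$, and $|h|\le1$.

For $\delta>0$ let $g\in C(\overline Q)$ be caloric in $Q$ with boundary values $3\min\big(1,\max(2-|x_n|/\delta,0)\big)$. Then $g$ is even in $x_n$, $0\le g\le3$, and $g=3$ on $\partial_pQ\cap\{|x_n|\le\delta\}$. The set $\partial_pQ\cap\{x_n=0\}$ has caloric measure zero, so $g\downarrow0$ in $Q$ as $\delta\downarrow0$. By Dini's theorem we can fix $\delta=\delta(n,\eta)$ such that $g\le\eta$ in $\overline{Q_{1/2}^-}$.

The compact set $\{|x_n|\le\delta,\ g\le2\}$ does not meet $\partial_pQ$, so it lies in $Q_R^-$ for some $R=R(n,\eta)<1$. Assume from now on that $\eps\le\delta$, and let
\[
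S=Q\cap\{|x_n|\le\eps,\ g\le2\}.
\]
Interior estimates in $Q_R^-$ and evenness give $M=M(n,\eta)$ such that
\begin{equation}\label{neumann}
|\nabla h|+|\nabla g|\le M\quad\text{and}\quad|\partial_nh|+|\partial_ng|\le M\eps\qquad\text{on } S .
\end{equation}

\noindent\textbf{Step 2 (Comparison).}
Consider the caloric functions
\[
\varphi_\pm=x_n+\eps h\pm\eps\big(g+\eta(1-x_n)\big).
\]
By \eqref{neumann}, $|\nabla\varphi_\pm|^2=1\mp2\eta\eps+O(\eps^2)$ on $S$, with a constant depending only on $n$ and $\eta$. So if $\eps$ is small in terms of $n$ and $\eta$, then
\begin{equation}\label{slopes}
0<|\nabla\varphi_+|<1<|\nabla\varphi_-|\qquad\text{on } S .
\end{equation}
Moreover $|h|\le1$ gives
\begin{equation}\label{rough}
\varphi_+\ge x_n+\eps(g-1),\qquad\varphi_-\le x_n-\eps(g-1).
\end{equation}
By \eqref{strip} and \eqref{rough}, both $K\cap Q\cap\{\varphi_+<0\}$ and $\{u=0\}\cap Q\cap\{\varphi_->0\}$ are contained in $S$. Thus \eqref{slopes} provides the gradient conditions of Corollary \ref{comp}.

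On $\partial_pQ$ we distinguish three cases.
\begin{itemize}
\item If $x_n\ge0$, then $u=x_n+\eps h$ lies between $\varphi_-$ and $\varphi_+$.
\item If $-\eps\le x_n<0$, then $g=3$. By \eqref{rough} and flatness, $\varphi_-\le u$, and $u\le\varphi_+$ at points of $K$.
\item If $x_n<-\eps$, then the point is not in $K$, and $\varphi_-\le x_n+\eps<0\le u$.
\end{itemize}
Corollary \ref{comp} now yields $u\ge\varphi_-$ in $Q$ and $u\le\varphi_+$ on $K\cap Q$. In $\overline{Q_{1/2}^-}$ we therefore have
\begin{equation}\label{approx}
u\ge x_n+\eps h-3\eta\eps,\qquad\text{and}\qquad u\le x_n+\eps h+3\eta\eps\ \text{ on } K .
\end{equation}

\noindent\textbf{Step 3 (The new direction).}
Since $0\in K$ and $u(0)=0$, \eqref{approx} gives $|h(0)|\le3\eta$. Let $p=\nabla h(0)$. Then $p_n=0$, $|p|\le C$, and $|h-h(0)-p\cdot x|\le C\theta^2$ in $\overline{Q_\theta^-}$ for $\theta<1/2$. The unit vector $\bar\nu=(e_n+\eps p)/|e_n+\eps p|$ differs from $e_n+\eps p$ by at most $C\eps^2$. So in $\overline{Q_\theta^-}$,
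\[
|x_n+\eps h-x\cdot\bar\nu|+3\eta\eps\le\eps\,(C\theta^2+6\eta+C\eps).
\]
Choose first $\theta$, then $\eta$, then $\eps_0$ so small that the right-hand side is at most $\theta^{1+\alpha}\eps$. The proposition follows from \eqref{approx}.
\end{proof}

\begin{theorem}\label{main}
For each $\alpha\in(0,1)$ there is $\sigma_0=\sigma_0(n,\alpha)>0$ with the following property. Let $u\in F(\sigma,1,\tau)$ in $Q_\rho$, with $\sigma\le\sigma_0$ and $\tau\le\sigma_0$. Then in $Q_{\rho/4}$,
\[
\partial\{u>0\}=\{x_n=f(x',t)\},\qquad\{u>0\}=\{x_n>f(x',t)\},
\]
where $\nabla'f$ exists and is $\alpha$-H\"older continuous with respect to $d$, and $f$ is $\frac{1+\alpha}{2}$-H\"older continuous in $t$. In particular, the space normal of the free boundary is H\"older continuous in $Q_{\rho/4}$.
\end{theorem}

The hypotheses $\sigma\le\sigma_0$ and $\tau\le\sigma_0\sigma^2$ of \cite[Theorem 8.4]{AW} imply ours, and our conclusion implies the $\mathbf{C}^{1+\alpha,\alpha}$-regularity asserted there.

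\begin{proof}
We may assume that $\rho=1$. In this proof $C$ depends on $n$ and $\alpha$, and $\eps>0$ is small in terms of $n$ and $\alpha$. By Proposition \ref{twosided} we can choose $\sigma_0$ so that \eqref{start} holds. In $Q_{1/3}$ we then have $u>0$ for $x_n>\eps$, and no point with $x_n<-\eps$ belongs to $K$. It is therefore enough to work in
\[
Z=\{|x'|<1/4,\ |x_n|\le2\eps,\ |t|<1/16\}.
\]

\noindent\textbf{Step 1 (Iteration).}
Let $X\in\Gamma\cap Z$ and $r_0=1/20$. By \eqref{start}, $u$ is $40\eps$-flat in $Q_{r_0}^-(X)$ in direction $\nu_0=e_n$. By Proposition \ref{improve} and induction, $u$ is $40\eps\theta^{j\alpha}$-flat in $Q_{\theta^jr_0}^-(X)$ in directions $\nu_j$ with $|\nu_{j+1}-\nu_j|\le C\eps\theta^{j\alpha}$. These converge to a unit vector $\nu(X)$ with $|\nu(X)-e_n|\le C\eps$, and
\begin{equation}\label{allr}
u\text{ is }C\eps r^\alpha\text{-flat in }Q_r^-(X)\text{ in direction }\nu(X)\text{ for all }r\le r_0 .
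\end{equation}

\noindent\textbf{Step 2 (Two points).}
Let $X,Y\in\Gamma\cap Z$ with $s\le t$ and $0<r:=d(X,Y)\le r_0/2$. Since $Y\in K$ and $u(Y)=0$, \eqref{allr} gives
\begin{equation}\label{height}
|(y-x)\cdot\nu(X)|\le C\eps r^{1+\alpha}.
\end{equation}
Next let $B=B_{r/4}\big(y+\frac r2\nu(Y)\big)$. The set $B\times\{s\}$ lies in both $Q_r^-(Y)$ and $Q_{2r}^-(X)$, and $u>0$ on it by \eqref{allr} at $Y$. So for $z\in B$, both $(z-y)\cdot\nu(Y)$ and $(z-x)\cdot\nu(X)$ differ from $u(z,s)$ by at most $C\eps r^{1+\alpha}$. Their difference is affine in $z$, hence
\begin{equation}\label{normal}
|\nu(X)-\nu(Y)|\le C\eps r^\alpha .
\end{equation}

\noindent\textbf{Step 3 (The graph).}
The set $\Omega$ is the disjoint union of $\Gamma$ and the two open sets $\{u>0\}$ and $\Omega\setminus K$. Each segment of $Z$ parallel to $e_n$ starts in $\Omega\setminus K$ and ends in $\{u>0\}$, so it meets $\Gamma$. By \eqref{height} it does so only once, at a height $f(x',t)$. By connectedness, the part of the segment above this point lies in $\{u>0\}$, and the part below lies outside $K$. Thus $\Gamma\cap Z=\partial\{u>0\}\cap Z$ is the graph of $f$.

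For $X,Y$ as in Step 2, \eqref{height} gives $|y_n-x_n|\le C\eps r$. Hence $r\le2r'$, where $r'=\max(|x'-y'|,|t-s|^{1/2})$. With $p=-\nu'(X)/\nu_n(X)$, \eqref{height} becomes
\[
|f(y',s)-f(x',t)-p\cdot(y'-x')|\le C\eps\,(r')^{1+\alpha}.
\]
Taking $s=t$ shows that $\nabla'f(x',t)=p$, which is H\"older continuous by \eqref{normal}. Taking $y'=x'$ gives the H\"older estimate in time. For $d(X,Y)>r_0/2$ both estimates are trivial, since $|f|+|\nabla'f|\le C\eps$.
\end{proof}

We also recover the statement on regular points in \cite[Corollary 8.5]{AW}.

\begin{corollary}
Let $(u,\chi)$ be a solution in $\Omega$ and let $X_0\in\Omega$. Suppose that $u_{X_0,r_k}\to\max(x\cdot\nu,0)$ locally uniformly in $\R^{n+1}$ for some unit vector $\nu$ and some sequence $r_k\to0$. Then in a space-time neighborhood of $X_0$, the free boundary $\partial\{u>0\}$ is a graph in direction $\nu$ with the regularity of Theorem \ref{main}.
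\end{corollary}

\begin{proof}
Let $X_0=0$ and $\nu=e_n$, and take $\eps$ as in the proof of Theorem \ref{main}. Step 2 of the proof of Proposition \ref{touch} applies in all of $\R^{n+1}$, and \eqref{balance} shows that $\chi_{r_k}\to0$ in $L^1_{\rm loc}(\{x_n<0\})$. Apply Lemma \ref{nondeg} with radius $\eps r_k/8$. It shows that, for large $k$, the support of $\chi_{r_k}$ does not meet $Q_1\cap\{x_n\le-\eps/2\}$. By uniform convergence, $(u_{r_k},\chi_{r_k})$ then satisfies \eqref{start} for large $k$. This is all that was used in Steps 1--3 of the proof of Theorem \ref{main}.
\end{proof}

\end{document}
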